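\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\intRN}{\int_{\R^N}}
\newcommand{\wlimit}{\rightharpoonup}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short existence proof for $L^2$-critical\\
nonlinear Schr\"odinger equations at the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
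\maketitle

\begin{abstract}
Let $N\geq 2$ and $p=1+\frac4N$, and let $m_1$ be the mass of the ground state of
$-\Delta\omega+\omega=\omega^p$ in $\R^N$. Cingolani, Gallo, Ikoma and Tanaka proved that
\[
  -\Delta u+\mu u=u^p+h(u)\quad\text{in }\R^N,\qquad \half\intRN u^2\,dx=m_1
\]
has a positive radial solution with $\mu>0$, provided that $h(s)=o(s^p)$ at zero, $h(s)=o(s)$ at
infinity, and the equation with $\mu=0$ has a Liouville property. Their proof uses two minimax
schemes for a Lagrangian functional and a deformation theory built for the purpose.

We give a short proof on the $L^2$-sphere, where the energy has either a minimizer or an ordinary
mountain pass geometry. A single truncation estimate supplies the bounds needed in both cases.
The proof works under weaker assumptions; in particular, $h(s)=o(s)$ at zero is enough.
\end{abstract}

\noindent\textbf{MSC2020:} 35A01, 35B33, 35J20, 35Q55, 49J35.

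\noindent\textbf{Key words:} normalized solutions, $L^2$-critical exponent, mountain pass,
sharp Gagliardo--Nirenberg inequality, truncation.

\tableofcontents

\section{Introduction}

\subsection{Motivation and known results}

This paper concerns pairs $(\mu,u)\in\R\times H^1(\R^N)$, $N\geq2$, that solve
\begin{equation}\label{eq:main}
  \begin{cases}
    -\Delta u+\mu u=g(u)\quad\text{in }\R^N,\\[2pt]
    \displaystyle\half\intRN u^2\,dx=m
  \end{cases}
\end{equation}
for a prescribed $m>0$. Such a pair gives a standing wave $e^{i\mu t}u(x)$ of mass $m$ for a
nonlinear Schr\"odinger equation.

Put $p=1+\frac4N$. Let $\omega_1\in H^1(\R^N)$ be the positive radial solution of
$-\Delta\omega+\omega=\omega^p$, which is unique by Kwong \cite{Kw}, and set
\[
  m_1=\half\intRN\omega_1^2\,dx.
\]
For $g(s)=s^p$ the positive radial solutions are the functions
$\mu^{N/4}\omega_1(\mu^{1/2}x)$, and all of them have mass $m_1$. Thus only one mass is
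admissible, and at that mass compactness fails.

Suppose more generally that $g(s)/s^p$ has positive limits $a_0$ at zero and $a_\infty$ at
infinity. If $a_0\neq a_\infty$, then under suitable hypotheses there are solutions for $m$
strictly between $a_0^{-N/2}m_1$ and $a_\infty^{-N/2}m_1$. They were found by minimization in
Schino \cite{Sc} (for $a_0>a_\infty$) and by continuation in Jeanjean, Zhang and Zhong \cite{JZZ}.
When $a_0=a_\infty=1$ this interval is empty. Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT1}
showed that a solution nevertheless exists at $m=m_1$ if $g(s)-s^p$ is sublinear at infinity and a
Liouville condition holds. They also showed that sublinearity cannot be omitted.

Their proof is based on the Lagrangian formulation of Hirata and Tanaka \cite{HT}. The method is
developed further in \cite{CGIT2} and is applied to other nonlinearities in \cite{CGT}. We know of
no other proof of the full theorem. Our purpose is to give a short one that uses only classical
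tools.

\subsection{Main results}

Write $g(s)=s^p+h(s)$ for $s\geq0$. The hypotheses of \cite{CGIT1} are:
\begin{itemize}
\item[(g0)] $g$ is real valued and continuous on $[0,\infty)$;
\item[(g1)] $h(s)/s^p\to0$ as $s\to0^+$, and $h(s)/s\to0$ as $s\to\infty$;
\item[(g2)] zero is the only radial solution $u\geq0$ of $-\Delta u=g(u)$ in $\R^N$ with
$u\in L^{p+1}(\R^N)$ and $\nabla u\in L^2(\R^N)$.
\end{itemize}

\begin{Theorem}[{\cite[Theorem 1.1]{CGIT1}}]\label{thm:CGIT}
If $N\geq2$ and {\rm(g0)--(g2)} hold, then there are $\mu>0$ and a positive radial function
$u\in H^1(\R^N)$ that solve \eqref{eq:main} with $m=m_1$.
\end{Theorem}

Our argument uses only the following consequences of (g1) and (g2):
\begin{itemize}
\item[(h1)] $h(s)/s\to0$ both as $s\to0^+$ and as $s\to\infty$;
\item[(h2)] $-\Delta u=g(u)$ has no positive radial solution $u\in H^1(\R^N)$ with
$\half\intRN u^2\,dx\leq m_1$.
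\end{itemize}
Here (g1) implies (h1) because $p>1$, and (g2) implies (h2) because
$H^1(\R^N)\subset L^{p+1}(\R^N)$. Hence Theorem \ref{thm:CGIT} is contained in the next statement.

\begin{Theorem}[Existence]\label{thm:main}
If $N\geq2$ and {\rm(g0), (h1), (h2)} hold, then there are $\mu>0$ and a positive radial function
$u\in H^1(\R^N)$ that solve \eqref{eq:main} with $m=m_1$.
\end{Theorem}

Since (h2) concerns only square integrable solutions, it is easy to verify in low dimensions.

\begin{Corollary}\label{cor:low}
Let $N\in\{2,3,4\}$. If {\rm(g0)} and {\rm(h1)} hold and $g\geq0$ near $0$, then the conclusion of
Theorem \ref{thm:main} holds.
\end{Corollary}

This covers every $g$ satisfying (g0) and (g1), as in \cite[Corollary 1.3]{CGIT1} for these
dimensions. It also covers nonlinearities such as $g(s)=(1-e^{-s})s^p$, which are not
$L^2$-critical at the origin.

\subsection{Variational setting and idea of the proof}\label{sec:setting}

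Extend $g$ and $h$ to odd functions on $\R$, and let $G$ and $H$ be their primitives vanishing at
$0$. Let $E$ be the space of radial functions in $H^1(\R^N)$, and write $\norm{\cdot}_q$ for the
norm of $L^q(\R^N)$. We consider
\[
  \calI_0(u)=\half\norm{\nabla u}_2^2-\frac{1}{p+1}\norm u_{p+1}^{p+1},\qquad
  \calI(u)=\half\norm{\nabla u}_2^2-\intRN G(u)\,dx=\calI_0(u)-\intRN H(u)\,dx
\]
on the sphere $\calS=\{u\in E\mid\norm u_2^2=2m_1\}$. The scaling
\[
  (\theta*u)(x)=e^{N\theta/2}u(e^\theta x),\qquad\theta\in\R,
\]
preserves $\calS$ and multiplies $\norm{\nabla u}_2$ by $e^\theta$. We shall see that the energy
tends to $0$ at both ends of the curve $\theta\mapsto\theta*\omega_1$. These ends lie on opposite
sides of the set $\{\norm{\nabla u}_2=1\}$, so we distinguish two cases according to the sign of
\begin{equation}\label{eq:beta}
  \beta=\inf\{\calI(u)\mid u\in\calS,\ \norm{\nabla u}_2=1\}.
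\end{equation}
\begin{description}
\item[Case 1 ($\beta\leq0$).] The infimum of $\calI$ on $\calS$ is attained.
\item[Case 2 ($\beta>0$).] There is a mountain pass on $\calS$ between the two ends of the curve.
\end{description}

The difficulty is that $\calI$ is not coercive on $\calS$. It becomes coercive, however, on the
functions for which $\abs u\geq\delta$ on a set of measure at least $\eta$, where $\delta,\eta>0$
are fixed. The reason is that the truncation $(\abs u-\delta)_+$ then has mass uniformly below
$m_1$. For a minimizing sequence at a negative level, and for a suitable Palais--Smale sequence at
a positive level, such $\delta$ and $\eta$ exist simply because the level is not zero. This gives
boundedness and a nonzero weak limit at the same time (Lemma \ref{lem:key}).

As a result, the main components of the proof in \cite{CGIT1} are not needed:
\begin{itemize}
\item the least energy levels at fixed frequency and their optimal paths;
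\item the two-dimensional minimax class and its comparison with those levels;
\item the analysis of almost critical sequences as $\mu\to\infty$ and as $\mu\to0$;
\item the Cerami type deformation lemma and the iterated deformation that gives positivity.
\end{itemize}
No result of \cite{CGIT1,CGIT2,CGT} is used below. The Lagrangian method does give further
information, such as a criterion for the existence of two solutions, which we do not address.

\begin{Remark}[Origin of the ingredients]
The mountain pass on the $L^2$-sphere with an auxiliary scaling variable is due to Jeanjean
\cite{Je}. Combining it with Ghoussoub's minimax principle to obtain non-negative solutions is
standard; see for example Soave \cite{So}. Jeanjean and Lu \cite{JL} found mountain pass solutions
for an energy that is bounded below on the sphere, in a coercive setting. The dilation in
Section \ref{sec:min} is a usual device in $L^2$-subcritical minimization (cf.\ Shibata \cite{Sh}).
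Under (g1), the existence of a minimizer when $\inf_\calS\calI<0$ was proved in \cite{CGIT2}.
Lemma \ref{lem:key} is a form of the principle that $L^2$-critical blow-up must concentrate the
whole critical mass (cf.\ Merle and Tsutsumi \cite{MT}), and applying a Gagliardo--Nirenberg
inequality to a truncation is familiar from the Keller--Segel system (cf.\ J\"ager and Luckhaus
\cite{JaL}). Our contribution is the observation that the alternative based on \eqref{eq:beta},
together with Lemma \ref{lem:key}, reduces Theorem \ref{thm:CGIT} to these methods.
\end{Remark}

\noindent\textbf{Outline of the paper.}
Section \ref{sec:prelim} states the classical results we use and determines the sign of the
multiplier. Section \ref{sec:key} contains the truncation estimate. Cases 1 and 2 are treated in
Sections \ref{sec:min} and \ref{sec:mp}, and Corollary \ref{cor:low} is proved in
Section \ref{sec:low}.

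\section{Preliminaries}\label{sec:prelim}

From now on $N\geq2$, and (g0) and (h1) are in force. We write $(\cdot,\cdot)_2$ for the scalar
product of $L^2(\R^N)$, $\norm{\cdot}_E$ for the $H^1$-norm, and $s_\pm=\max\{\pm s,0\}$. There is
$A>0$ such that
\begin{equation}\label{eq:H}
  \abs{h(s)}\leq A\abs s,\quad\abs{H(s)}\leq As^2\quad\text{on }\R,\qquad
  \frac{H(s)}{s^2}\to0\quad\text{as }s\to0\text{ and as }\abs s\to\infty.
\end{equation}
In particular, $\calI_0$ and $u\mapsto\intRN H(u)\,dx$ are of class $C^1$ on $E$. Since $G$ is
even, $\calI(\abs u)=\calI(u)$.

\subsection{Three classical results}

\begin{Proposition}[Sharp Gagliardo--Nirenberg inequality, Weinstein \cite{We}]\label{prop:GN}
For all $v\in H^1(\R^N)$,
\[
  \frac1{p+1}\norm v_{p+1}^{p+1}
  \leq\half\left(\frac{\norm v_2^2}{2m_1}\right)^{2/N}\norm{\nabla v}_2^2,
\]
with equality for $v=\omega_1$. In particular, $\calI_0\geq0$ on $\calS$ and $\calI_0(\omega_1)=0$.
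\end{Proposition}

\begin{Proposition}[Strauss \cite{St}]\label{prop:St}
Every $u\in E$ tends to $0$ as $\abs x\to\infty$, and the embedding $E\subset L^{p+1}(\R^N)$ is
compact.
\end{Proposition}

Consequently, if $u_j\wlimit u$ weakly in $E$ and $\varphi\in E$, then
\begin{equation}\label{eq:conv}
  \intRN G(u_j)\to\intRN G(u),\qquad
  \intRN g(u_j)u_j\to\intRN g(u)u,\qquad
  \intRN g(u_j)\varphi\to\intRN g(u)\varphi.
\end{equation}
Indeed, given $\varepsilon>0$, a cut-off near $s=0$ splits $g$ into continuous functions
$g_1+g_2$ with $\abs{g_1(s)}\leq\varepsilon\abs s$ and $\abs{g_2(s)}\leq C_\varepsilon\abs s^p$.
The contributions of $g_1$ are $O(\varepsilon)$ uniformly in $j$. Those of $g_2$ converge because
$u_j\to u$ in $L^{p+1}(\R^N)$.

The third result is the mountain pass theorem without a compactness assumption, in the form that
locates the Palais--Smale sequence.

\begin{Proposition}[{Ghoussoub \cite[Theorem 3.2]{Gh}}]\label{prop:MP}
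Let $M$ be a complete connected Riemannian Hilbert manifold without boundary, and let
$J\in C^1(M,\R)$. Let $\Gamma$ be the set of continuous paths $[0,1]\to M$ joining two given points
$z_-$ and $z_+$, and suppose that
\[
  c=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}J(\gamma(t))>\max\{J(z_-),J(z_+)\}.
\]
If $\gamma_j\in\Gamma$ and $\max_tJ(\gamma_j(t))\to c$, then there are $z_j\in M$ such that
\[
  J(z_j)\to c,\qquad\norm{dJ(z_j)}_{T^*_{z_j}M}\to0,\qquad\dist_M(z_j,\gamma_j([0,1]))\to0.
\]
\end{Proposition}

\subsection{The energy under scaling}

Since $\frac N2(p-1)=2$, a change of variables gives
\begin{equation}\label{eq:J}
  J(\theta,u):=\calI(\theta*u)=e^{2\theta}\calI_0(u)-e^{-N\theta}\intRN H(e^{N\theta/2}u)\,dx.
\end{equation}
The right-hand side shows that $J\in C^1(\R\times E,\R)$. Differentiating in $\theta$, we find
\[
  \partial_\theta J(\theta,u)=P(\theta*u),\qquad\text{where}\quad
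  P(u)=2\calI_0(u)+N\intRN\Big(H(u)-\half h(u)u\Big)dx.
\]
The term $\calI_0$ cancels in the combination
\begin{equation}\label{eq:IP}
  \calI(u)-\half P(u)=\intRN K(u)\,dx,\qquad K(s)=\frac N4h(s)s-\frac{N+2}{2}H(s).
\end{equation}
Next, from $\calI_0(\omega_1)=0$, \eqref{eq:H} and dominated convergence we get
\begin{equation}\label{eq:ends}
  \calI(\theta*\omega_1)
  =-\intRN\frac{H(e^{N\theta/2}\omega_1)}{(e^{N\theta/2}\omega_1)^2}\,\omega_1^2\,dx\to0
  \qquad\text{as }\theta\to\pm\infty.
\end{equation}

\subsection{The sign of the multiplier}

The next lemma is the only place where (h2) is used.

\begin{Lemma}\label{lem:mu}
Assume {\rm(h2)}. Let $\mu\in\R$ and $u\in E$ satisfy $u\geq0$, $0<\norm u_2^2\leq2m_1$ and
\begin{equation}\label{eq:EL}
  \calI'(u)\varphi+\mu(u,\varphi)_2=0\qquad\text{for all }\varphi\in E.
\end{equation}
Then $u$ is a positive solution of $-\Delta u+\mu u=g(u)$ in $\R^N$, and $\mu>0$.
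\end{Lemma}

\begin{proof}
Averaging test functions over rotations extends \eqref{eq:EL} to all $\varphi\in H^1(\R^N)$.
We have $\abs{g(s)}\leq A\abs s+\abs s^p$ with $p$ Sobolev subcritical. Hence elliptic regularity
gives $u\in W^{2,q}_{\rm loc}(\R^N)$ for all $q<\infty$, and the strong maximum principle gives
$u>0$. By (h2), $\mu\neq0$.

Suppose that $\mu<0$. Since $u(x)\to0$ at infinity and $g(s)=o(s)$ at $0$, we have
$-\Delta u\geq\frac{\abs\mu}2u$ outside a compact set. In that region take a ball $B$ so large that
its first Dirichlet eigenvalue satisfies $\lambda_B<\frac{\abs\mu}2$, and let $\phi>0$ be a
corresponding eigenfunction. Its outer normal derivative $\partial_\nu\phi$ is non-positive, so
Green's formula gives
\[
  \frac{\abs\mu}2\int_Bu\phi\leq\int_B(-\Delta u)\phi
  =\lambda_B\int_Bu\phi+\int_{\partial B}u\,\partial_\nu\phi\leq\lambda_B\int_Bu\phi.
\]
This is a contradiction.
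\end{proof}

\section{A truncation estimate}\label{sec:key}

The following lemma will be applied with $W=H$ in Case 1 and with $W=K$ in Case 2. By (h1), both
functions satisfy its assumption on $W$.

\begin{Lemma}\label{lem:key}
Let $W\in C(\R,\R)$ satisfy $W(s)/s^2\to0$ as $s\to0$ and as $\abs s\to\infty$. Let
$(u_j)\subset\calS$ satisfy
\[
  \sup_j\calI(u_j)<\infty,\qquad\liminf_{j\to\infty}\intRN W(u_j)\,dx>0.
\]
Then $(u_j)$ is bounded in $E$, and a subsequence converges weakly to some $u\neq0$.
\end{Lemma}

\begin{proof}
\textbf{Step 1:} \textsl{There are $\delta,\eta>0$ such that $\Omega_j=\{\abs{u_j}\geq\delta\}$
has measure at least $\eta$ for large $j$.}

Choose $a>0$ with $\intRN W(u_j)\,dx\geq2a$ for large $j$. Choose $\delta\in(0,1)$ such that
$\abs{W(s)}\leq\frac a{2m_1}s^2$ whenever $\abs s\notin[\delta,1/\delta]$, and let $L>0$ be a bound
for $\abs W$ on $[-1/\delta,1/\delta]$. Since $\norm{u_j}_2^2=2m_1$,
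\[
  2a\leq\intRN W(u_j)\,dx\leq a+L\meas(\Omega_j).
\]
So we may take $\eta=a/L$. We discard the finitely many exceptional $j$.

\smallskip\noindent
\textbf{Step 2:} \textsl{$(u_j)$ is bounded in $E$.}

Let $v_j=(\abs{u_j}-\delta)_+$, so that $\abs{\nabla v_j}\leq\abs{\nabla u_j}$. We have
$v_j^2\leq u_j^2-\delta^2$ in $\Omega_j$ and $v_j=0$ elsewhere. Therefore
\[
  \norm{v_j}_2^2\leq2m_1-\delta^2\eta.
\]
By Proposition \ref{prop:GN}, there is $\kappa\in(0,1)$, independent of $j$, such that
\begin{equation}\label{eq:trunc}
  \frac1{p+1}\norm{v_j}_{p+1}^{p+1}\leq\frac{\kappa^2}2\norm{\nabla u_j}_2^2.
\end{equation}
Moreover, for some $C>0$,
\begin{equation}\label{eq:Gbound}
  G(s)\leq\frac1{\kappa(p+1)}(\abs s-\delta)_+^{p+1}+Cs^2\qquad\text{for all }s\in\R.
\end{equation}
Indeed, for large $\abs s$ the first term on the right already exceeds $G(s)$, because
$(p+1)G(s)/\abs s^{p+1}\to1<1/\kappa$. On bounded sets $G(s)/s^2$ is bounded. From
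\eqref{eq:trunc} and \eqref{eq:Gbound} we obtain
\[
  \calI(u_j)\geq\frac{1-\kappa}2\norm{\nabla u_j}_2^2-2Cm_1,
\]
which proves the bound.

\smallskip\noindent
\textbf{Step 3:} \textsl{The weak limit is not zero.}

A subsequence converges to some $u$ weakly in $E$ and, by Proposition \ref{prop:St}, strongly in
$L^{p+1}(\R^N)$. Step 1 gives $\norm{u_j}_{p+1}^{p+1}\geq\delta^{p+1}\eta$, so $u\neq0$.
\end{proof}

\section{Minimization and proof of Theorem \ref{thm:main}: Case 1
(\texorpdfstring{$\beta\leq0$}{beta <= 0})}\label{sec:min}

Let $d=\inf_\calS\calI$. Since $\calI_0\geq0$ on $\calS$, \eqref{eq:H} and \eqref{eq:ends} give
$-2Am_1\leq d\leq0$.

\begin{Proposition}\label{prop:min}
If $\beta\leq0$, then $d$ is attained by a non-negative function.
\end{Proposition}

\begin{proof}
We first find a minimizing sequence $(u_j)\subset\calS$ with a weak limit $u\neq0$.

If $d<0$, any minimizing sequence satisfies $\intRN H(u_j)\,dx\geq-\calI(u_j)\to-d>0$, and
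Lemma \ref{lem:key} with $W=H$ provides a suitable subsequence.

If $d=0$, then $\beta=0$, because $d\leq\beta\leq0$. So there is a minimizing sequence with
$\norm{\nabla u_j}_2=1$. A subsequence has a weak limit $u$, and \eqref{eq:conv} gives
$\intRN G(u)\,dx=\half$. Hence $u\neq0$.

In both cases, weak lower semicontinuity and \eqref{eq:conv} yield $0<\norm u_2^2\leq2m_1$ and
$\calI(u)\leq d$. Choose $t\geq1$ with $t^N\norm u_2^2=2m_1$ and put $w(x)=\abs{u(x/t)}$. Then
$w\in\calS$ and, since $d\leq0$,
\[
  \calI(w)=\frac{t^{N-2}}2\norm{\nabla u}_2^2-t^N\intRN G(u)\,dx\leq t^N\calI(u)\leq t^Nd\leq d.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in Case 1]
By the Lagrange multiplier rule, the minimizer given by Proposition \ref{prop:min} satisfies
\eqref{eq:EL} for some $\mu\in\R$. By Lemma \ref{lem:mu}, it is a positive solution of
\eqref{eq:main} with $m=m_1$, and $\mu>0$.
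\end{proof}

\section{Mountain pass and proof of Theorem \ref{thm:main}: Case 2
(\texorpdfstring{$\beta>0$}{beta > 0})}\label{sec:mp}

\subsection{A Palais--Smale sequence at a positive level}

\begin{Proposition}\label{prop:PS}
If $\beta>0$, then there are $c>0$, $(u_j)\subset\calS$ and $\varepsilon_j\to0$ such that
\begin{gather}
  \calI(u_j)\to c,\qquad P(u_j)\to0,\qquad\norm{(u_j)_-}_2\to0,\label{eq:PS1}\\
  \abs{\calI'(u_j)\varphi}\leq\varepsilon_j\norm\varphi_E
  \qquad\text{for all }\varphi\in E\text{ with }(u_j,\varphi)_2=0.\label{eq:PS2}
\end{gather}
\end{Proposition}

\begin{proof}
We apply Proposition \ref{prop:MP} to the functional $J$ of \eqref{eq:J} on $M=\R\times\calS$.
This is a closed, connected, smooth hypersurface of the Hilbert space $\R\times E$. It is complete
in the induced Riemannian metric, and $\dist_M$ dominates the distance of $\R\times E$.

By \eqref{eq:ends}, we can fix $T>0$ so large that the positive functions
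$w_0=(-T)*\omega_1$ and $w_1=T*\omega_1$ satisfy
\[
  \norm{\nabla w_0}_2<1<\norm{\nabla w_1}_2,\qquad\max\{\calI(w_0),\calI(w_1)\}<\beta.
\]
Take $z_-=(0,w_0)$ and $z_+=(0,w_1)$. If $\gamma(t)=(\theta(t),v(t))$ belongs to $\Gamma$, then so
does
\begin{equation}\label{eq:path}
  \widetilde\gamma(t)=\big(0,\,\abs{\theta(t)*v(t)}\big),
\end{equation}
because $(\theta,v)\mapsto\abs{\theta*v}$ is continuous from $\R\times E$ to $E$. Also
$J\circ\widetilde\gamma=J\circ\gamma$. The second component of $\widetilde\gamma$ joins $w_0$ to
$w_1$ in $\calS$, so it meets the set $\{\norm{\nabla u}_2=1\}$. Hence the minimax value satisfies
\[
  c\geq\beta>\max\{0,J(z_-),J(z_+)\}.
\]

Choose paths $\gamma_j$ of the form \eqref{eq:path} with $\max_tJ(\gamma_j(t))\to c$. Proposition
\ref{prop:MP} gives $(\theta_j,v_j)\in M$ and non-negative functions $y_j\in\calS$ such that
\[
  J(\theta_j,v_j)\to c,\qquad\sigma_j:=\norm{dJ(\theta_j,v_j)}_{T^*M}\to0,\qquad
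  \theta_j\to0,\qquad\norm{v_j-y_j}_E\to0.
\]
Put $u_j=\theta_j*v_j$. Then \eqref{eq:PS1} follows from
\[
  \calI(u_j)=J(\theta_j,v_j),\qquad
  \abs{P(u_j)}=\abs{\partial_\theta J(\theta_j,v_j)}\leq\sigma_j,\qquad
  \norm{(u_j)_-}_2=\norm{(v_j)_-}_2\leq\norm{v_j-y_j}_2.
\]
If $(u_j,\varphi)_2=0$, then $\psi=(-\theta_j)*\varphi$ satisfies $(v_j,\psi)_2=0$, that is, $\psi$
is tangent to $\calS$ at $v_j$. Therefore
\[
  \abs{\calI'(u_j)\varphi}=\abs{\partial_uJ(\theta_j,v_j)\psi}\leq\sigma_j\norm\psi_E
  \leq\sigma_je^{\abs{\theta_j}}\norm\varphi_E,
\]
which is \eqref{eq:PS2}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main} in Case 2]
Let $(u_j)$ be given by Proposition \ref{prop:PS}. By \eqref{eq:IP} and \eqref{eq:PS1},
\[
  \intRN K(u_j)\,dx=\calI(u_j)-\half P(u_j)\to c>0.
\]
Lemma \ref{lem:key} with $W=K$ shows that $(u_j)$ is bounded in $E$ and that, along a subsequence,
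$u_j\wlimit u\neq0$. We have $\norm u_2^2\leq2m_1$, and $u\geq0$ by \eqref{eq:PS1}.

The numbers $\mu_j=-\calI'(u_j)u_j/(2m_1)$ are bounded, so we may assume that $\mu_j\to\mu\in\R$.
For $\varphi\in E$, the functions $\varphi_j=\varphi-\frac{(u_j,\varphi)_2}{2m_1}u_j$ are bounded
in $E$ and satisfy $(u_j,\varphi_j)_2=0$. By \eqref{eq:PS2},
\[
  \calI'(u_j)\varphi+\mu_j(u_j,\varphi)_2=\calI'(u_j)\varphi_j\to0.
\]
Using \eqref{eq:conv}, we conclude that $(\mu,u)$ satisfies \eqref{eq:EL}. By Lemma \ref{lem:mu},
$u$ is a positive solution of $-\Delta u+\mu u=g(u)$, and $\mu>0$.

It remains to check that no mass is lost. The definition of $\mu_j$, then \eqref{eq:conv}, and then
\eqref{eq:EL} with $\varphi=u$ give
\[
  \norm{\nabla u_j}_2^2+2m_1\mu_j=\intRN g(u_j)u_j\,dx\ \longrightarrow\
  \intRN g(u)u\,dx=\norm{\nabla u}_2^2+\mu\norm u_2^2.
\]
Since $\norm{\nabla u}_2\leq\liminf_j\norm{\nabla u_j}_2$, it follows that
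$2m_1\mu\leq\mu\norm u_2^2$. As $\mu>0$, we obtain $\norm u_2^2=2m_1$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:CGIT}.

\section{Low dimensions and proof of Corollary \ref{cor:low}}\label{sec:low}

We verify (h2) by the usual lower bound for superharmonic functions (cf.\ Ikoma \cite{Ik}).

\begin{proof}[Proof of Corollary \ref{cor:low}]
Suppose that $u=u(r)\in E$ is a positive solution of $-\Delta u=g(u)$. Since $u(r)\to0$ and
$g\geq0$ near $0$, the function $r^{N-1}u'(r)$ is non-increasing on some interval $[R,\infty)$. It
is negative at some $r_0\geq R$, because $u$ is positive and tends to $0$. Thus there is $a>0$ with
$u'(r)\leq-ar^{1-N}$ for $r\geq r_0$, and so
\[
  u(r)\geq a\int_r^\infty s^{1-N}\,ds\qquad\text{for }r\geq r_0.
\]
For $N=2$ the integral is infinite, which is absurd. For $N=3,4$ we get
$u(r)\geq\frac a{N-2}r^{2-N}$, which contradicts $u\in L^2(\R^N)$. Hence (h2) holds, and
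Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
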